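# Scattering of general higher-order solitons in the N-wave system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the incoming and outgoing waves of every solution of the $N$-wave system produced by the general soliton matrices of Shchesnovich and Yang [J. Math. Phys. **44**, 4604 (2003)]. The matrix dimension, the number and structure of the zeros, and the vector parameters are arbitrary. Each field converges exponentially to an explicit reflectionless Zakharov–Shabat potential. The formulae for the spectral data of the limiting waves hold for all solutions of finite energy, so radiation and spectral singularities are allowed. They lead to a necessary and sufficient condition for a soliton process to occur. For $N\le5$ this condition is a finite list of piecewise-linear relations between integers. In the three-wave system, solitons of orders $(n_1,n_2,n_3)$ with a common eigenvalue can turn into solitons of orders $(n_1',n_2',n_3')$ if and only if $n_1+n_3$ and $n_2+n_3$ are conserved and the smallest of $n_1,n_2,n_3'$ occurs at least twice.

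Keywords: matrix Riemann–Hilbert problem; higher-order solitons; $N$-wave interaction; selection rules.

## I. Introduction

In most integrable equations in 1+1 dimensions, solitons survive their collisions. Resonant wave interactions are an important exception: a soliton of one wave can break up into solitons of two other waves, and two solitons can merge [1]. All these solutions come from zeros of a matrix Riemann–Hilbert problem and are obtained from a rational function of the spectral parameter, the soliton matrix [1,2].

The algebraic construction of soliton matrices is well understood. Shchesnovich and Yang obtained them for an elementary higher-order zero [3], and then for any number of higher-order zeros of any geometric multiplicity [4]. Equivalent formulae belong to the interpolation theory of rational matrix functions [5]. These formulae contain the inverse of a large matrix with exponential and polynomial entries, and they do not show which physical process a solution describes.

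The processes have been studied mainly for three waves. Zakharov and Manakov [6] and Kaup [7] discovered the exchange of solitons. They also related the $3\times3$ scattering data to the Zakharov–Shabat data of the envelopes, assuming that the envelopes separate. The asymptotics for an elementary zero of order two were computed in Ref. [3]. For one non-elementary zero of order three, several new processes were read off from plots in Ref. [4]. Among later works, Ref. [8] describes the soliton types for simple poles, and the long-time analysis of Ref. [9] assumes finitely many simple zeros, none of them real.

To our knowledge, two questions have remained open, even for $N=3$. What are the incoming and outgoing waves for a general soliton matrix? Which processes are possible at all?

In this paper we answer both questions for the Hermitian reduction with distinct group velocities.

* Theorem 1 gives the Zakharov–Shabat data of the limiting waves of any finite-energy solution in terms of minors of the Riemann–Hilbert matrix.
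* Theorem 2 gives closed formulae for these waves, with an exponential error bound, for every soliton matrix of Ref. [4] with the involution.
* Theorem 3 characterizes the possible processes. It shows that any process occurring in the presence of radiation also occurs for a pure soliton with a single pair of zeros.

Several tools are borrowed. Flux estimates along characteristics are standard for semilinear hyperbolic systems [10,11], and exterior powers of Jost solutions are used in Ref. [12]. Orders of vanishing of minors were studied by Kamnitzer [13] on the affine Grassmannian, where their generic values obey Lusztig's piecewise-linear maps [14,15]; see also Refs. [16,17]. Here we show that these orders govern soliton scattering, and we treat their non-generic values as well.

Section II summarizes the Riemann–Hilbert approach. Section III contains the general theory, and Section IV applies it to three waves. The Appendix justifies the calculations for square-integrable data.

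## II. The Riemann–Hilbert problem for the N-wave system

Let $a_1>\dots>a_N$ and $b_1,\dots,b_N$ be real. For a point $p=(x,t)$ put
$$\theta_j(p)=a_jx+b_jt,\qquad \Theta=\operatorname{diag}(\theta_1,\dots,\theta_N),\qquad E=e^{-\mathrm ik\Theta}.$$
Write $a_{ij}=a_i-a_j$, and define $b_{ij}$ and $\theta_{ij}$ likewise. We assume throughout that the velocities $v_{ij}=-b_{ij}/a_{ij}$, $i<j$, are distinct.

Let $q(x,t)$ be a Hermitian matrix with zero diagonal. The Lax pair
$$d\Psi=\big(-\mathrm ik\,d\Theta+[d\Theta,q]\big)\Psi \tag{1}$$
is compatible when $q$ solves the $N$-wave system
$$a_{ij}(\partial_t+v_{ij}\partial_x)q_{ij}=\sum_{l\ne i,j}\varepsilon_{ilj}\,q_{il}q_{lj},\qquad \varepsilon_{ilj}=b_{il}a_{lj}-a_{il}b_{lj}. \tag{2}$$
Data in $L^2$ give a global solution with conserved energy $\mathcal H=\sum_{i<j}a_{ij}^2\|q_{ij}\|_2^2$ (see the Appendix). We call it a finite-energy solution.

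Define the transfer matrix of (1) by $\Psi(p)=T(k;p,p')\Psi(p')$. It is entire in $k$ and unitary for real $k$, and its norm is at most $e^{C|p-p'||\operatorname{Im}k|}$. Here and below $C$ and $\lambda$ denote positive constants that may change from line to line.

**Definition 1.** A *Riemann–Hilbert matrix* of $q$ is a matrix $\Phi(k,p)$, bounded on $\mathbb C_+\times\mathbb R^2$ and holomorphic in $k$, such that $\Phi E$ solves (1) and $\Phi\to I$ as $\operatorname{Im}k\to\infty$.

On the real axis such a matrix solves the factorization problem $\Phi^\dagger\Phi=EG(k)E^{-1}$, with $G$ independent of $p$. In Section III.B we construct one for every finite-energy solution.

A *soliton matrix* $\Gamma$ is a Riemann–Hilbert matrix that is rational in $k$ and unitary on the real axis. If $\Gamma=I+\Gamma^{(1)}/k+\cdots$, then $q_{ij}=\mathrm i\Gamma^{(1)}_{ij}$ for $i\neq j$. The matrix $\Gamma^{(1)}$ is bounded, and (1) gives
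$$\mathrm i\,\partial_x\sum_ja_j\Gamma^{(1)}_{jj}=\sum_{i<j}a_{ij}^2|q_{ij}|^2 .$$
Thus soliton solutions are bounded and have finite energy.

We use two known facts [2,4].

**(F1)** A soliton matrix is determined by its zeros $k_r\in\mathbb C_+$ and by conditions
$$\Gamma(k,p)E(k,p)\,y^{(\nu)}(k)=O\big((k-k_r)^{s_\nu}\big).$$
At each zero the vectors $y^{(\nu)}(k_r)$ are independent, and the block sequence $\{s_\nu\}$ sums to the order of $\det\Gamma$. Lemma 4 of Ref. [4] expresses $\Gamma$ through the Taylor coefficients of $Ey^{(\nu)}$.

**(F2)** Let $P(k)$ be holomorphic near $k_0\in\mathbb C_+$, with $\det P\not\equiv0$. There is a soliton matrix, with no zeros in $\mathbb C_+$ other than $k_0$, such that $\Gamma(k,0)P^{-1}(k)$ is holomorphic and invertible at $k_0$.

Fact (F2) is the usual product construction. One divides $PE^{-1}$ on the right by $I-\frac{k_0-\bar k_0}{k-\bar k_0}\Pi$, where $\Pi$ is the orthogonal projector onto its kernel at $k_0$. This is repeated until no kernel remains, and $\Gamma$ is the product of the removed factors.

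## III. Limiting waves for general higher-order zeros

For $S\subset\{1,\dots,N\}$ we write $Si=S\cup\{i\}$ and $Sij=S\cup\{i,j\}$, where the added indices are distinct and lie outside $S$. Let $\theta_S=\sum_{l\in S}\theta_l$. Let $e_S$ and $\phi_S$ be the exterior products of the basis vectors $e_l$ and of the columns $\phi_l$ of $\Phi$ over $l\in S$. Added indices are placed last, so that $e_{Si}=e_S\wedge e_i$.

### A. Fluxes and limiting waves

**Definition 2.** The *gap* of $S$ is $g_S(p)=\min_{i\in S,\,j\notin S}\theta_{ji}(p)$. The set $S$ is *admissible* if $g_S>0$ somewhere. The empty and full sets are admissible, with $g_S=\infty$.

The local Manley–Rowe relations (see the Appendix) provide functions $M_S$ with
$$dM_S=\sum_{i\in S,\,j\notin S}|q_{ij}|^2\,d\theta_{ji},\qquad |M_S|\le C\mathcal H. \tag{3}$$
Put $\mu_S=\sup M_S$. Let $p_{ij}(s,t)$ be the point at time $t$ where $\theta_{ij}=s$. The following preparatory lemma uses the flux argument mentioned in the Introduction.

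**Lemma 1.** *Let $q$ be a finite-energy solution.*

*(a) If $S$ is admissible, then $M_S(p)\to\mu_S$ as $g_S(p)\to\infty$.*

*(b) If $v\ne v_{lm}$, then $\int|q_{lm}(y+vt,t)|^2dt$ is bounded uniformly in $y$.*

*(c) As $t\to\pm\infty$, the function $q_{ij}(p_{ij}(s,t))$ converges in $L^2_{\rm loc}(ds)$ to a function $f^\pm_{ij}\in L^2(\mathbb R)$.*

**Proof.** (a) By (3), $M_S(p)\ge M_S(p_0)$ whenever $g_S(p-p_0)\ge0$. For fixed $p_0$ this holds once $g_S(p)$ is large. Now choose $p_0$ with $M_S(p_0)$ close to $\mu_S$.

(b) Put $\omega=(v,1)$, and suppose that $\theta_l(\omega)<\theta_m(\omega)$. For $S=\{r:\theta_r(\omega)\le\theta_l(\omega)\}$, all terms of (3) are nonnegative in the direction $\omega$. One of them is $\theta_{ml}(\omega)|q_{lm}|^2dt$.

(c) By (2), part (b) and the Schwarz inequality, the total variation of $q_{ij}(p_{ij}(s,t))$ in $t$ is bounded uniformly for almost all $s$. Dominated convergence gives the limit, and Fatou's lemma puts it in $L^2$. Q.E.D.

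We call $f_{ij}^-$ the *incoming* waves and $f^+_{ij}$ the *outgoing* waves.

### B. Jost multivectors

On multivectors of degree $|S|$ define
$$T_S(k;p,p')=e^{\mathrm ik\theta_S(p-p')}\,\textstyle\bigwedge^{|S|}T(k;p,p').$$

**Lemma 2.** *For admissible $S$, the limit*
$$m_S(k,p)=\lim_{g_S(p')\to\infty}T_S(k;p,p')e_S$$
*exists and is holomorphic in $\mathbb C_+$. It has the following properties.*

*(a) $m_S(p)=T_S(p,p')m_S(p')$, $\ 0<|m_S|\le1$, and*
$$|m_S(k,p)-e_S|^2\le 2\,\frac{\mu_S-M_S(p)}{\operatorname{Im}k}. \tag{4}$$

*(b) For fixed $k\in\mathbb C_+$, every bounded solution of $y(p)=T_S(p,p')y(p')$ is a constant multiple of $m_S$.*

*(c) $|m_S|=1$ almost everywhere on the real axis, and the components of $m_S(k,0)$ have no nonconstant common inner factor.*

**Proof.** Let $\omega=p'-p$ satisfy $g_S(\omega)\ge0$. Along $p+\tau\omega$, a multivector transported by $T_S$ solves
$$y'=(-\mathrm ikL+R)y.$$
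Here $L$ is diagonal with entries $\theta_I(\omega)-\theta_S(\omega)\ge0$, $|I|=|S|$. The matrix $R$ is induced by $[\Theta(\omega),q]$ and is anti-Hermitian. Therefore
$$(|y|^2)'=2\operatorname{Im}k\,|L^{1/2}y|^2, \tag{5}$$
and $T_S(p,p')$ is a contraction.

The only nonzero components of $Re_S$ are $\pm\theta_{ji}(\omega)q_{ji}$, at the sets obtained by replacing $i\in S$ with $j\notin S$. Hence $Re_S=L^{1/2}\rho$ with $|\rho|^2=dM_S/d\tau$. The $e_S$-component $w$ of $y$ thus satisfies $w'=-\rho^\dagger L^{1/2}y$.

Take $y(1)=e_S$ and put $M=M_S(p')-M_S(p)$. The Schwarz inequality and (5) give
$$|1-w(0)|^2\le M\,\frac{1-|y(0)|^2}{2\operatorname{Im}k}\le M\,\frac{|1-w(0)|}{\operatorname{Im}k}.$$
Since $|y(0)-e_S|^2\le2|1-w(0)|$, we obtain
$$|T_S(p,p')e_S-e_S|^2\le2M/\operatorname{Im}k. \tag{6}$$

Given $p'$ and $p''$ with large gaps, choose $p'''$ such that $p'''-p'$ and $p'''-p''$ have positive gaps. By (6), Lemma 1(a) and the contraction property, both $T_S(p,p')e_S$ and $T_S(p,p'')e_S$ are close to $T_S(p,p''')e_S$. So the limit exists, locally uniformly in $k$. The transport law, the bound $|m_S|\le1$ and (4) follow. By (4), $m_S$ is nonzero at points with large gap, and hence everywhere. This proves (a).

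For (b), take $\omega$ with $g_S(\omega)>0$. Then $L$ is positive definite on $e_S^\perp$, and (5) shows that $\int_0^\infty|L^{1/2}y(\tau\omega)|^2d\tau<\infty$. Thus $y(\tau_n\omega)\to he_S$ for some number $h$ and some sequence $\tau_n\to\infty$. Applying the contractions $T_S(0,\tau_n\omega)$ gives $y(0)=h\,m_S(0)$.

For (c), note that $|m_S(k,p)|$ is independent of $p$ for real $k$. It is at most 1, and its Poisson integral at $k=\mathrm i$ is at least $\sup_p|m_S(\mathrm i,p)|=1$. So it equals 1 almost everywhere.

Suppose that an inner function $J$ divides $m_S(k,0)$. Then
$$m_S(k,p)/J(k)=T_S(k;p,0)\,m_S(k,0)/J(k)$$
is holomorphic and is bounded in every strip $0<\operatorname{Im}k<C$. It is also bounded for large $\operatorname{Im}k$, where $|J|\ge|m_S(k,0)|\ge\frac12$. Its boundary values have unit norm, so $|m_S(k,p)|\le|J(k)|$ for all $p$. Letting $g_S(p)\to\infty$ shows that $|J|=1$ in $\mathbb C_+$. Q.E.D.

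We can now construct a Riemann–Hilbert matrix. Let $\vee:\bigwedge^j\mathbb C^N\times\bigwedge^{N-j+1}\mathbb C^N\to\mathbb C^N$ be the bilinear intersection product, normalized by $e_{\{1,\dots,j\}}\vee e_{\{j,\dots,N\}}=e_j$. It satisfies $Tu\vee Tw=(\det T)\,T(u\vee w)$. By Lemma 2(a) and Liouville's formula for $\det T$, the columns
$$\phi_j=m_{\{1,\dots,j\}}\vee m_{\{j,\dots,N\}}$$
satisfy Definition 1. Both factors are limits along the $x$-axis, so $\Phi(k,0)$ is computed from the initial data alone.

For any Riemann–Hilbert matrix and any admissible $S$, Lemma 2(b) gives
$$\phi_S(k,p)=h_S(k)\,m_S(k,p). \tag{7}$$
The scalar $h_S$ is holomorphic because $m_S\neq0$. By (4) it is bounded and tends to 1 as $\operatorname{Im}k\to\infty$. Lemma 2(c) then identifies it from the minors that form $\phi_S(k,0)$:

* its outer factor has modulus $|\phi_S(k,0)|$ on the real axis;
* its inner factor is the greatest common inner divisor of these minors.

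### C. Spectral data of the limiting waves

For $f\in L^2(\mathbb R)$ consider the Zakharov–Shabat problem
$$\psi'=\begin{pmatrix}-\mathrm ik/2&f(s)\\-\bar f(s)&\mathrm ik/2\end{pmatrix}\psi. \tag{8}$$
Lemma 2 applies to it, with $N=2$ and the $s$-axis in place of the plane. It gives solutions $\chi_1e^{-\mathrm iks/2}$ and $\chi_2e^{\mathrm iks/2}$, where $\chi_1\to(1,0)^T$ as $s\to-\infty$ and $\chi_2\to(0,1)^T$ as $s\to+\infty$. The usual scattering coefficients are
$$\alpha(k)=\det(\chi_1,\chi_2)\quad(k\in\mathbb C_+),\qquad \beta(k)=\chi_2^\dagger\chi_1\big|_{s=0}\quad(k\in\mathbb R).$$

If $\alpha$ has a zero of order $n$ at $k_0$, we say that $f$ contains a *soliton of order $n$* with eigenvalue $k_0$. Its norming constants are the coefficients of the polynomial $c(k)$ of degree less than $n$ such that
$$\chi_1(k,0)\equiv c(k)\chi_2(k,0)\pmod{(k-k_0)^n}.$$

Fix $i<j$ and a sign. Put
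$$S=S^\pm_{ij}=\{l:\ \theta_l(\omega)<\theta_i(\omega)\},\qquad\omega=\pm(v_{ij},1). \tag{9}$$
The sets $S$, $Si$, $Sj$ and $Sij$ are admissible, since each has a positive gap at or near $\omega$. Let $\chi_1,\chi_2$ belong to $f=f^\pm_{ij}$, and regard them as vectors in the span of $e_i,e_j$.

**Lemma 3.** *There is a sequence $t_n\to\pm\infty$ such that, for all $k\in\mathbb C_+$ and $s\in\mathbb R$, the values at $p_{ij}(s,t_n)$ satisfy*
$$m_S\to e_S,\qquad m_{Sij}\to e_{Sij},\qquad m_{Si}\to e_S\wedge\chi_1,\qquad m_{Sj}\to e_S\wedge\chi_2 .$$

**Proof.** By Lemma 1(b) and Fubini's theorem we can choose $t_n$ so that $q_{lm}(p_{ij}(s,t_n))\to0$ in $L^2_{\rm loc}(ds)$ for all $\{l,m\}\ne\{i,j\}$. For fixed $s$, the gaps of $S$ and $Sij$ tend to infinity. The first two limits therefore follow from (4).

Each $m_I$ is a nonzero limit of decomposable multivectors, so it represents a subspace $V_I\subset\mathbb C^N$. By (7), the spaces $V_{Si}$ and $V_{Sj}$ contain $V_S$ and lie in $V_{Sij}$ when $\det\Phi\ne0$. By continuity this holds for all $k$. Hence
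$$m_{Si}=m_S\wedge\xi_i,\qquad m_{Sj}=m_S\wedge\xi_j,\qquad \xi_i,\xi_j\in V_{Sij}\ominus V_S. \tag{10}$$
The vectors $\xi_i,\xi_j$ stay bounded, and their limit points lie in the span of $e_i,e_j$.

As a function of $s$, the multivector $m_{Si}$ is bounded by 1 and solves a linear equation whose coefficients converge in $L^1_{\rm loc}$. Every subsequence thus has a further subsequence converging to a bounded solution of the limiting equation. By (10) this solution has the form $e_S\wedge\chi$, and the limiting equation says that $\chi e^{-\mathrm iks/2}$ solves (8).

For large $n$ the gap of $Si$ equals $-s$. So (4) and Lemma 1(a) give $\chi\to e_i$ as $s\to-\infty$, and Lemma 2(b) gives $\chi=\chi_1$. The argument for $m_{Sj}$ is the same. Q.E.D.

**Theorem 1.** *Let $q$ be any finite-energy solution, and let $S=S_{ij}^\pm$. The wave $f^\pm_{ij}$ has the scattering coefficients*
$$\alpha=\frac{h_S\,h_{Sij}}{h_{Si}\,h_{Sj}},\qquad \beta=\frac{\phi_{Sj}^\dagger(k,0)\,\phi_{Si}(k,0)}{\overline{h_{Sj}}\;h_{Si}}, \tag{11}$$
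*where the second formula holds for almost all real $k$. At a zero $k_0$ of $\alpha$ of order $n$, its norming constants are determined by*
$$\frac{\phi_{Si}(k,0)}{h_{Si}(k)}\equiv c(k)\,\frac{\phi_{Sj}(k,0)}{h_{Sj}(k)}\pmod{(k-k_0)^n}. \tag{12}$$

**Remark.** Nothing is assumed about the number or the multiplicities of the zeros, or about their absence from the real axis.

**Proof.** Away from the zeros of $\det\Phi$, Eqs. (7) and (10) give $\xi_i\equiv(h_S/h_{Si})\phi_i$ modulo $V_S$, and similarly for $\xi_j$. Therefore
$$m_S\wedge\xi_i\wedge\xi_j=\frac{h_Sh_{Sij}}{h_{Si}h_{Sj}}\,m_{Sij}. \tag{13}$$
Along the sequence of Lemma 3, the left side tends to $\alpha e_{Sij}$. This proves the formula for $\alpha$.

The points $p_n=p_{ij}(0,t_n)$ lie on the line $\theta_i=\theta_j$. So $m_{Si}$ and $m_{Sj}$ are carried from the origin to $p_n$ by the same operator, which is entire in $k$ and unitary for real $k$. In particular, the boundary function $m_{Sj}^\dagger m_{Si}$ is the same at $p_n$ as at the origin.

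Bounded pointwise convergence in $\mathbb C_+$ implies weak convergence of boundary values in $L^2(dk/(1+k^2))$. By Lemma 2(c), the multivectors and their limits have unit norm on the real axis, so the convergence is strong. Hence $m_{Sj}^\dagger m_{Si}=\beta$ at the origin, which is the second formula in (11).

Finally, work at $p=0$. Near $k_0$ the spaces $V_S\subset V_{Sij}$ are holomorphic bundles. Choose holomorphic $w_1,w_2$ with $m_S\wedge w_1\wedge w_2=m_{Sij}$. In the basis $m_S\wedge w_1$, $m_S\wedge w_2$, the multivectors $m_{Si}$ and $m_{Sj}$ have holomorphic, nonvanishing coordinate columns. By (13) their determinant is $\alpha$. Thus $m_{Si}\equiv c\,m_{Sj}$ modulo $(k-k_0)^n$ for a unique $c$ of degree less than $n$.

This congruence is carried unchanged to $p_n$. By Vitali's theorem the convergence in Lemma 3 is locally uniform in $k$, so $\chi_1\equiv c\chi_2$ at $s=0$. Q.E.D.

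### D. Resolution of the general soliton matrices

**Definition 3.** The *order function* of $\Phi$ at $k_0$ is
$$D(S)=\operatorname{ord}_{k_0}\phi_S(k,0),\qquad D(\emptyset)=0.$$
Thus $D(S)$ is the least order of vanishing among the maximal minors of the columns $S$. For any set function $D$, put
$$\delta_{ij}D(S)=D(Sij)+D(S)-D(Si)-D(Sj).$$

Since $m_S\ne0$, we have $D(S)=\operatorname{ord}_{k_0}h_S$ for admissible $S$. By Theorem 1, the order of the soliton with eigenvalue $k_0$ in the wave $f^\pm_{ij}$ is therefore
$$n^\pm_{ij}=\delta_{ij}D(S^\pm_{ij}). \tag{14}$$

**Theorem 2.** *Let $\Gamma$ be any soliton matrix, with zeros $k_r$ and order functions $D_r$. For admissible $S$,*
$$h_S(k)=\prod_r\Big(\frac{k-k_r}{k-\bar k_r}\Big)^{D_r(S)}. \tag{15}$$
*Fix $i<j$ and a sign, and let $n_r$ and $c_r(k)$ be given at $k_r$ by (14) and (12). For each $r$ with $n_r>0$, let $Z_r$ be the upper Jordan block of size $n_r$ with eigenvalue $k_r$. Put $Z=\bigoplus Z_r$ and $c(Z)=\bigoplus c_r(Z_r)$. Let $w$ be the row with 1 in the first position of each block and 0 elsewhere. Then*
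$$f^\pm_{ij}(s)=-\mathrm i\,\big(Y\mathcal K^{-1}Y^\dagger\big)_{12},\qquad Y=\begin{pmatrix}w\\-w\,c(Z)e^{\mathrm isZ}\end{pmatrix},\qquad \mathcal KZ-Z^\dagger\mathcal K=Y^\dagger Y, \tag{16}$$
*with $f^\pm_{ij}=0$ if all $n_r$ vanish. Moreover, there are $C,\lambda>0$, depending on the solution, such that*
$$\big|q_{ij}(x,t)-f^\pm_{ij}\big(a_{ij}(x-v_{ij}t)\big)\big|\le Ce^{-\lambda(|x|+|t|)},\qquad\pm t\ge0. \tag{17}$$

**Remark.** Each $k_r$ contributes a single block to (16). Hence a non-elementary zero always resolves into elementary zeros of $2\times2$ problems.

**Proof.** For $\Phi=\Gamma$, the multivector $\phi_S$ is rational and has unit norm on the real axis. The description of $h_S$ after (7) gives (15). It follows that the components of all $m_S(\cdot,p)$ lie in one finite-dimensional space $X$ of rational functions bounded in $\mathbb C_+$, and that $m_S(\infty,p)=e_S$. In $X$, pointwise convergence implies uniform convergence on the closed half-plane.

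By Lemma 3, the matrix $(\chi_1,\chi_2)$ is therefore rational, equals $I$ at infinity, and has unit columns on the real axis. Its determinant $\alpha$ is unimodular there by (11) and (15), so it is unitary. It is thus a $2\times2$ soliton matrix. Its determinant has order $n_r$ at $k_r$, and it annihilates $(1,-c_re^{\mathrm iks})^T$ modulo $(k-k_r)^{n_r}$.

The Taylor coefficients of these vectors are the columns of $Y$. By (F1), written in matrix notation,
$$(\chi_1,\chi_2)=I-Y\mathcal K^{-1}(k-Z^\dagger)^{-1}Y^\dagger .$$
Here $\mathrm i\mathcal K=\int_0^\infty(Ye^{\mathrm i\tau Z})^\dagger Ye^{\mathrm i\tau Z}d\tau$ is positive definite. The coefficient of $1/k$ gives (16).

To prove (17), fix a proper nonempty admissible set $S$. Choose finitely many points $\kappa_\nu\in\mathbb C_+$ whose values determine an element of $X$, and put
$$F(p)=\sum_\nu\big(1-|m_S(\kappa_\nu,p)|^2\big).$$
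Since $|m_S|=1$ on the real axis, each term is the Poisson integral of $|m_S(k)-m_S(\kappa_\nu)|^2$ at $\kappa_\nu$. This quadratic form is positive definite on functions vanishing at infinity. By equivalence of norms on $X$,
$$\|m_S-e_S\|^2\le CF. \tag{18}$$

Write $m_S=m^\parallel e_S+m^\perp$. When $g_S(p)$ exceeds some $g_0$, the function $m^\parallel$ is uniformly close to 1. The minimum modulus principle then gives $|m^\parallel(\kappa_\nu)|^2\ge1-\sup_{\mathbb R}|m^\perp|^2$. Consequently
$$F\le C\sum_\nu|m^\perp(\kappa_\nu)|^2 .$$
By (5), $F'\le-\lambda F$ in the region $g_S>g_0$, along a fixed direction with positive gap. From any point $p$ of this region one can move backwards inside it for a distance proportional to $g_S(p)-g_0$. As $F$ is bounded, $F(p)\le Ce^{-\lambda g_S(p)}$.

For $i\in S$ and $j\notin S$, the coefficient of $1/k$ in one component of $m_S$ is $\pm\mathrm iq_{ji}$. So (18) gives $|q_{ij}|\le Ce^{-\lambda g_S}$. At any point where $\theta_i\neq\theta_j$, some set $S$ separates $i$ from $j$ with $g_S\ge|\theta_{ij}|/N$. Hence $|q_{ij}|\le Ce^{-\lambda|\theta_{ij}|}$ everywhere.

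The linear forms $\theta_{il}$ and $\theta_{lj}$ are independent, so the right side of (2) is $O(e^{-\lambda(|x|+|t|)})$. Integration along the characteristic from $t$ to $\pm\infty$ gives (17). Q.E.D.

### E. Selection rules

We say that a process $(n^-_{ij})\to(n^+_{ij})$ *occurs* if these are the soliton orders of some finite-energy solution at some eigenvalue. By (14), to classify processes we must describe the possible order functions.

Let $z=k-k_0$, $\mathbb O=\mathbb C[[z]]$ and $\mathbb K=\mathbb C((z))$. The *flag minor* $\Delta_S$ of a matrix is the minor in the first $|S|$ rows and the columns $S$, taken in increasing order.

**Definition 4.** An integer set function $D$ with $D(\emptyset)=0$ is *representable* if some $N\times N$ matrix over $\mathbb K$ has $\operatorname{ord}\Delta_S=D(S)$ for all $S$. We also consider two conditions, imposed for all $S$ and all distinct $i,j,l\notin S$:

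* **(A)** $\delta_{ij}D(S)\ge0$.
* **(B)** The smallest of $\delta_{ij}D(S)$, $\delta_{jl}D(S)$, $\delta_{il}D(S)$ occurs at least twice.

Representability implies (B), because of the Plücker identity
$$\Delta_{Sj}\Delta_{Sil}=\Delta_{Si}\Delta_{Sjl}+\Delta_{Sl}\Delta_{Sij},\qquad i<j<l. \tag{19}$$

**Lemma 4.** *Every order function is representable and satisfies (A). Conversely, suppose that $D$ is representable and satisfies (A). Then $D(S)-\sum_{j\in S}D(\{j\})$ is the order function of a soliton matrix with no zeros in $\mathbb C_+$ other than $k_0$.*

**Remark.** When no cancellation occurs in (19), closely related statements are found in Refs. [13,16]. Conditions (A) and (B) appear for modules over valuation rings in Ref. [17].

**Proof.** Multiplying $\Phi(k,0)$ on the left by a matrix that is holomorphic and invertible at $k_0$ does not change $D$. After multiplication by a generic constant matrix, each flag minor has the order of $\phi_S$. So $D$ is representable.

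By another such multiplication we can make the columns $S$ vanish below row $|S|$. Then $D(S\cup I)=D(S)+\tilde D(I)$ for $I$ disjoint from $S$, where $\tilde D$ is computed from the remaining rows. Condition (A) becomes the evident inequality $\tilde D(\{i,j\})\ge\tilde D(\{i\})+\tilde D(\{j\})$.

For the converse, let $r_1,\dots,r_N$ be the rows of a representing matrix. We will change the rows, keeping the flag minors, until every maximal minor of the columns $S$ has order at least $D(S)$.

If $|S|=l$, the restrictions of $r_1,\dots,r_l$ to $S$ form a basis of $\mathbb K^S$. For a row $r$, let $\gamma(r;S)$ be the coefficient of $r_l$ in the expansion of $r|_S$. Then
$$\gamma(r;Si)-\gamma(r;Sj)=\pm\gamma(r;Sij)\,\frac{\Delta_S\Delta_{Sij}}{\Delta_{Si}\Delta_{Sj}}. \tag{20}$$
Indeed, both sides are linear in $r|_{Sij}$ and vanish for $r=r_1,\dots,r_{|S|+1}$. For $r=r_{|S|+2}$, Eq. (20) is the Desnanot–Jacobi identity. By (A), the fraction in (20) lies in $\mathbb O$.

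Treat the rows $r_m$ in the order $m=2,\dots,N$. For $|S|\ge m$, the coefficient $\gamma(r_m;S)$ is 0 or 1. Suppose that it lies in $\mathbb O$ for all sets of size greater than $l$, where $1\le l<m$. Any two sets of size $l$ are connected by single exchanges, so by (20) its values on these sets are congruent modulo $\mathbb O$. Subtracting a suitable multiple of $r_l$ from $r_m$ puts all these values in $\mathbb O$. This changes neither the values on larger sets nor the flag minors. By descending induction on $l$, we reach $\gamma(r_m;S)\in\mathbb O$ for all $m$ and $S$.

We claim that each $\mathbb O$-combination $r$ of the rows now agrees on $S$ with an $\mathbb O$-combination of $r_1,\dots,r_l$, where $l=|S|$. The row $r-\gamma(r;S)r_l$ is again an $\mathbb O$-combination of the rows. On $S$ it is a $\mathbb K$-combination of $r_1,\dots,r_{l-1}$. The coefficients are fixed by restriction to a subset of size $l-1$, so they lie in $\mathbb O$ by induction on $l$. This proves the claim.

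Thus every maximal minor of the columns $S$ belongs to $\Delta_S\mathbb O$. Multiply column $j$ by $z^{-D(\{j\})}$, which makes all entries power series. Truncation at a sufficiently high order gives a polynomial matrix $P$ with the required order function. Now apply (F2). Q.E.D.

**Lemma 5.** *For $N\le5$, an integer function with $D(\emptyset)=0$ that satisfies (A) and (B) is representable.*

**Remark.** Over an algebraically closed valued field, realizability on at most five elements is due to Brandt, Eur and Zhang [18], who also show that it fails on six. We use the same reduction to a Grassmannian, but must avoid fractional powers of $z$.

**Proof.** Setting $D(S\cup\{N+1\})=D(S)$ preserves (A) and (B), so we may take $N=5$. On triples in $\{1,\dots,6\}$ define $W(I)=D(I\setminus\{6\})$.

For distinct $r,i,j,l,m$, the smallest of
$$W(rij)+W(rlm),\qquad W(ril)+W(rjm),\qquad W(rim)+W(rjl) \tag{21}$$
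occurs at least twice. If $6\in\{i,j,l,m\}$, this is (B) with $S=\{r\}$. Otherwise take $S=\{r\}\setminus\{6\}$. Condition (B) says that $C-\delta_{ij}D(S)$ is an ultrametric for large $C$, and the assertion is the four-point condition that every ultrametric satisfies.

We use two published facts about the open subset of $\mathrm{Gr}(3,6)$ where all Plücker coordinates are nonzero. The conditions (21) imply that its initial degeneration with weight $W$ is nonempty [19]. All its initial degenerations are smooth [20]. Since $W$ is integral, this degeneration is the special fibre of a flat family over $\mathbb O$, and Hensel's lemma lifts any of its points. We obtain a three-dimensional subspace of $\mathbb K^6$ whose Plücker coordinates have orders $W$.

Project this subspace to $\mathbb K^5$, and also intersect it with $\mathbb K^5$. The resulting spaces $U_2\subset U_3$ have Plücker coordinates of orders $D$, up to a common shift in each dimension.

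To find a line in $U_2$, rescale the coordinates so that $D(\{j\})=0$. Choose a pair $\{i,j\}$ that minimizes $D$. Take the basis $u,u'$ of $U_2$ whose entries at $i,j$ form the identity matrix. The other entries are $u_l=\pm\Delta_{jl}/\Delta_{ij}$ and $u'_l=\pm\Delta_{il}/\Delta_{ij}$. They lie in $\mathbb O$, and by (B) at least one of the two is a unit. A generic complex combination of $u$ and $u'$ therefore has all entries of order zero. It spans the required line $U_1$.

The annihilator of $U_3$ is two-dimensional, with the complementary Plücker coordinates. The same argument, using (B) with $|S|=2$, gives a line in it and hence the required hyperplane $U_4\supset U_3$. Choose rows adapted to the flag $U_1\subset\dots\subset U_4\subset\mathbb K^5$, and multiply them by powers of $z$ to remove the common shifts. Q.E.D.

The graphs of $\theta_1,\dots,\theta_N$ as functions of $x$ form one wiring diagram at $t=-1$ and another at $t=1$. The set $S^\pm_{ij}$ consists of the wires below the crossing of $i$ and $j$. One diagram can be turned into the other by flipping triangles. To a flip of the wires $i<j<l$ associate Lusztig's map [14]
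$$(n_{ij},n_{il},n_{jl})\mapsto(n_{ij}+n_{il}-m,\ m,\ n_{jl}+n_{il}-m),\qquad m=\min(n_{ij},n_{jl}). \tag{22}$$

**Theorem 3.** *(a) For any $N$, a process occurs if and only if it has the form (14) with a representable $D$ satisfying (A). In that case, for any $k_0\in\mathbb C_+$, it occurs for a pure soliton solution with the single pair of zeros $(k_0,\bar k_0)$.*

*(b) For $N\le5$, a process occurs if and only if it has the form (14) with an integer function $D$ satisfying (A) and (B). For larger $N$ this condition is necessary.*

*(c) For any $N$, every array of nonnegative integers $n^-_{ij}$ occurs, with $n^+_{ij}$ given by the composition of the maps (22).*

**Proof.** Parts (a) and (b) follow from (14) and Lemmas 4 and 5. The additive term in Lemma 4 does not affect $\delta_{ij}D$.

For (c), label each chamber of the diagram at $t=-1$ by the set of wires below it. Put $D=0$ on the leftmost chambers. Moving to the right, each crossing opens one new chamber, and (14) defines $D$ there.

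The flag minors labelled by chambers are independent rational coordinates on matrices modulo lower unitriangular row operations. Every other flag minor is obtained from them without subtraction, by repeated use of (19) [15]. Give the chamber minors the values $z^{D(S)}$. All flag minors then have positive leading coefficients, and their orders extend $D$ to a representable function.

No cancellation occurs in (19), so $\delta_{il}D(S)=\min(\delta_{ij}D(S),\delta_{jl}D(S))$ for $i<j<l$. Each flip therefore changes the second differences at the crossings by the involution (22), which preserves nonnegativity. Every triple $(S;i,j)$ is a crossing of some wiring diagram, so (A) holds. Part (a) completes the proof. Q.E.D.

## IV. Applications to three interacting waves

For $N=3$, the fields $u_1,u_2,u_3$ of Ref. [4] are $-\mathrm i\sqrt{a_{ij}}\,q_{ij}$ with $ij=12,23,13$. The pumping wave $u_3$ has the intermediate velocity. We write $(n_1,n_2,n_3)\to(n_1',n_2',n_3')$ for the soliton orders in these fields at a fixed eigenvalue $k_0$.

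### A. All possible processes

**Corollary 1.** *A process with nonnegative integer orders occurs if and only if*
$$n_1+n_3=n_1'+n_3',\qquad n_2+n_3=n_2'+n_3',$$
*and the smallest of $n_1,n_2,n_3'$ occurs at least twice. Explicitly:*

* *If $n_1\ne n_2$, there is exactly one outcome, with $n_3'=\min(n_1,n_2)$.*
* *If $n_1=n_2=n$, the outcomes are $(n_3-\sigma,\ n_3-\sigma,\ n+\sigma)$ with $\sigma=0,1,\dots,n_3$.*

**Proof.** Let $v_1>v_2$. Then (9) gives
$$S^-_{12}=S^-_{23}=S^+_{13}=\emptyset,\qquad S^-_{13}=\{2\},\qquad S^+_{12}=\{3\},\qquad S^+_{23}=\{1\}.$$
Normalize $D$ to vanish on single indices. Equation (14) becomes
$$D(12)=n_1,\qquad D(23)=n_2,\qquad D(13)=n_3',$$
$$D(123)=n_1+n_2+n_3=n_1'+n_2+n_3'=n_1+n_2'+n_3'. \tag{23}$$
Condition (A) says that the six orders are nonnegative, and (B) is the stated minimum condition. Now apply Theorem 3(b).

For $v_1<v_2$, the primed and unprimed orders exchange roles. The rule is unchanged, because $(n_1',n_2',n_3)$ differs from $(n_1,n_2,n_3')$ by a multiple of $(1,1,1)$. Q.E.D.

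Here the realization is explicit and does not need Lemma 5. For $v_1>v_2$, apply (F2) to
$$P=\begin{pmatrix}1&1&1\\ z^{n_1}&0&y\\0&0&z^{n_2+n_3}\end{pmatrix},\qquad y=\begin{cases}z^{n_2},&n_1\ne n_2,\\ z^{n_1}+z^{n_3'},&n_1=n_2.\end{cases}$$
Its minors have the orders (23).

When $n_1\ne n_2$, no choice of positions, phases or radiation can change the outcome. For example, $(1,0,1)$ always becomes $(2,1,0)$. Thus a pump soliton cannot pass elastically through a $u_1$ soliton with the same eigenvalue when $u_2$ carries no soliton with that eigenvalue.

### B. The resonance condition

In the remaining case, the excess $\sigma$ is controlled by a resonance between the incoming waves. Let $\alpha_\nu$ and $c_\nu$ be the data of the incoming wave in the field $u_\nu$.

**Corollary 2.** *Let $v_1>v_2$, $n_1=n_2=n$, and $m=\min(n,n_3)\ge1$. Then*
$$\min(\sigma,m)=\min\Big(\operatorname{ord}_{k_0}\big(c_1c_2-c_3\,\alpha_1/\alpha_2\big),\ m\Big).$$
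*In particular, the incoming waves determine $\sigma$ when $n_3\le n$.*

**Proof.** All single indices are admissible, so we may take $\Phi=(m_1,m_2,m_3)$. Then $h_j=1$, and (11) gives $h_{12}=\alpha_1$ and $h_{23}=\alpha_2$. At $p=0$, Eq. (12) gives
$$m_1=c_1m_2+\alpha_1\xi,\qquad m_3=m_2/c_2+\alpha_2\zeta,$$
with $\xi,\zeta$ holomorphic at $k_0$. It also gives $m_2\wedge\xi\equiv c_3\,m_2\wedge\zeta$ modulo $z^{n_3}$. Hence
$$\frac{c_2}{\alpha_2}\,m_1\wedge m_3\equiv\Big(c_1c_2-c_3\frac{\alpha_1}{\alpha_2}\Big)\,m_2\wedge\zeta\pmod{z^m}.$$
The left side has order $n_3'-n=\sigma$, while $m_2\wedge\zeta=m_{23}$ does not vanish. Q.E.D.

### C. A single non-elementary zero

Let $v_1>v_2$, and take a zero with block sequence $s_1\ge s_2$ and vectors $y^{(1)},y^{(2)}$ as in (F1). Complete them to a basis with a vector $y^{(3)}$. Up to a left factor invertible at $k_0$,
$$\Gamma(k,0)=\operatorname{diag}(z^{s_1},z^{s_2},1)\,\big(y^{(1)},y^{(2)},y^{(3)}\big)^{-1}.$$
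Suppose that $y^{(1)}\times y^{(2)}$ has no zero entry at $k_0$. Then $D$ vanishes on single indices, and $D(123)=s_1+s_2$. For $\{i,j,l\}=\{1,2,3\}$, Cramer's rule gives
$$D(ij)=\min\big(s_2+\operatorname{ord}y^{(1)}_l,\ s_1+\operatorname{ord}y^{(2)}_l,\ s_1+s_2\big).$$
By (23), the generic process for any block sequence is
$$(s_2,\ s_2,\ s_1-s_2)\to(s_1-s_2,\ s_1-s_2,\ s_2).$$

The three solutions plotted in Fig. 1 of Ref. [4] have $\{s_1,s_2\}=\{2,1\}$ and $y^{(2)}(k_0)=(1,0.5,-1)^T$. For them the formulae give:

| $y^{(1)}(k_0)$ | $D(12),\,D(23),\,D(13)$ | process |
|---|---|---|
| $(1,\,1+\mathrm i,\,0.5)$ | $1,1,1$ | $(1,1,1)\to(1,1,1)$ |
| $(0,\,1+\mathrm i,\,0.5)$ | $1,2,1$ | $(1,2,0)\to(0,1,1)$ |
| $(1,\,0,\,0.5)$ | $1,1,2$ | $(1,1,1)\to(0,0,2)$ |

These are the three processes reported there. Corollary 1 shows that these incoming states have no other outcomes. Corollary 2 shows that three sech waves with a common eigenvalue merge into a second-order pump soliton exactly when $c_1c_2=c_3$.

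## V. Conclusion and Discussion

The scattering described by a general soliton matrix is fixed by its minors at a single point of space-time. Their orders of vanishing give the soliton orders in every incoming and outgoing wave, and their Taylor coefficients give the wave profiles. The same rule for the soliton orders holds for all finite-energy solutions. It yields an explicit classification of the processes for $N=3,4,5$, that is, for three, six and ten interacting waves.

The results have three limitations. For $N\ge6$, the criterion of Theorem 3(a) is exact, but we have not reduced representability to an explicit list of relations. For a general $L^2$ wave with radiation, Theorem 1 gives its spectral data, and we do not claim that these data determine the wave. Finally, the estimates use the Hermitian reduction, so the explosive and backscattering cases need a separate treatment.

## Appendix: Finite-energy solutions

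On $\mathbb R\times[0,\tau]$ use the norm
$$\|q\|_*=\sum_{i<j}\Big(\|q_{ij}(\cdot,0)\|_2+\int_0^\tau\|(\partial_t+v_{ij}\partial_x)q_{ij}\|_2\,dt\Big).$$
It bounds the $L^2(dy)$ norm of $\sup_t|q_{ij}(y+v_{ij}t,t)|$. Passing to the coordinates $x-v_{il}t$ and $x-v_{lj}t$ gives the standard estimate
$$\|q_{il}\tilde q_{lj}\|_{L^2(\mathbb R\times[0,\tau])}\le|v_{il}-v_{lj}|^{-1/2}\|q\|_*\|\tilde q\|_* .$$
The right side of (2) thus has $L^1_tL^2_x$ norm at most $C\tau^{1/2}\|q\|_*^2$. The contraction principle gives a unique solution for a time depending only on $\mathcal H$, and this solution depends continuously on the data. The same estimate applies to the $x$-derivatives. So smooth compactly supported data give smooth solutions, compactly supported in $x$, for the same time.

For these smooth solutions and fixed $i$,
$$\sum_ja_{ij}(\partial_t+v_{ij}\partial_x)|q_{ij}|^2=2\sum_{j,l}\varepsilon_{ilj}\operatorname{Re}(q_{il}q_{lj}q_{ji})=0,$$
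because $\varepsilon_{ilj}$ is antisymmetric in $l,j$ and the real part is symmetric. Summing over $i\in S$ proves (3), with
$$M_S(x,t)=\int_{-\infty}^x\sum_{i\in S,\,j\notin S}a_{ji}|q_{ij}(x',t)|^2dx'.$$
It also shows that $\mathcal H=-\sum_ia_iM_{\{i\}}(+\infty,t)$ is conserved. By approximation $\mathcal H$ is conserved for all $L^2$ data, so the solutions are global in both time directions.

Convergence $q^{(n)}\to q$ in the norm $\|\cdot\|_*$ implies $\int|q^{(n)}_{ij}-q_{ij}|^2\,|d\theta_{ij}|\to0$ on every line segment in the strip. The field $q_{ij}$ enters (1) and (3) only multiplied by $d\theta_{ij}$. Hence (3), and the independence of $T$ from the choice of polygonal path, extend to all finite-energy solutions.
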